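\documentclass[oneside,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\im}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hn}{\widehat{n}}
\newcommand{\hm}{\widehat{m}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent\emph{Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{A Short Derivation of the Time Dependent Gross--Pitaevskii Equation with External Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

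\begin{abstract}
We give a short proof of Pickl's theorem \cite{pickl} on the Gross--Pitaevskii dynamics of a Bose gas in a time dependent external field.

The projector onto the condensate is dressed with Dyson's nearest neighbour factor. One estimate then replaces the interaction by a soft potential, both in the equation of motion and in the energy. All scalings $0<\beta\leq1$ are treated together, hard cores are allowed, and the factor $(\ln N)^{1/3}$ in the exponent of the original bound disappears.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider $N$ bosons in $\R^3$ which repel each other through a potential $V$ and move in an external potential $A_t$. Their wave function solves
\begin{equation}\label{schroe}
\im\partial_t\Psi_t=H\Psi_t\;,\qquad
H=\sum_{j=1}^N\big(-\Delta_j+A_t(x_j)\big)+\sum_{j<k}V(x_j-x_k)\;.
\end{equation}
The interaction depends on $N$. The standard example is $V(x)=N^{-1+3\beta}v(N^\beta x)$ with $0<\beta\leq1$. For $\beta=1$ we shall prescribe only the range and the scattering length of $V$, and not its height. If almost all particles start in the state $\phi_0$, one expects to find almost all of them at time $t$ in the solution of the Gross--Pitaevskii equation
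\begin{equation}\label{GP}
\im\partial_t\phi_t=\big(-\Delta+A_t+2a|\phi_t|^2\big)\phi_t\;.
\end{equation}

Without external fields this was proved by Erd\H{o}s, Schlein and Yau \cite{esy1,esy2} by means of hierarchies. Pickl \cite{pickl} obtained a quantitative theorem with external fields from the counting method of \cite{pickl1,knowles}. His proof treats $\beta<1/3$, $\beta<1$ and $\beta=1$ in turn and adds a sequence of correction terms to the counting functional. Another approach, based on Bogoliubov transformations \cite{bos}, leads to the optimal rate of convergence \cite{bs}; see \cite{cls} for a hard-core limit. The shortest earlier derivation we know is that of Brennecke and Kroschinsky \cite{bk}, which has been extended to three-body forces in \cite{tv}. Following \cite{brooks}, it expands the Hamiltonian in renormalized creation and annihilation operators and estimates commutators with renormalized number operators. It gives the optimal rate, which we do not attempt. It assumes $V=N^2v(N\cdot)$ with $v\in L^1$, $\phi_0\in H^4$, and no external field during the evolution, so it does not contain the theorem of \cite{pickl}.

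Our proof replaces the projector $p_1$ of the first particle onto $\phi_t$ by
$$P_1=Fp_1F\;,\qquad F=\min_{j\geq2}f(x_1-x_j)\;,$$
where $f$ is a truncated scattering solution. All interactions which do not involve the first particle commute with $P_1$, so they never have to be estimated in $[H,P_1]$. Unlike $p_1$, the operator $P_1$ respects energy bounds however large $V$ is. We can therefore take the square root which defines Pickl's functional \emph{after} this replacement, as a power series, and no correction terms are needed. The same calculation that gives $[H,P_1]$ also gives the lower bound on the energy. Apart from the two-body scattering problem, the estimates use only the inequalities of H\"older, Sobolev and Hardy.

Many ingredients are borrowed. The functional $\alpha$, the idea of putting the correlations into the observable, the averaging over particles, the smoothing of a potential by partial integration, the length $N^{-8/9}$ and the use of Sobolev's inequality to exclude close triples are all in \cite{pickl}. A counting weight regularized near zero is used in \cite{jp}. The nearest neighbour factor comes from the trial states of Dyson \cite{dyson} and of Lieb, Seiringer and Yngvason \cite{lsy}. Completing the square around a corrected function, as in Section \ref{secenergy}, is familiar from homogenization \cite{cm}, and the resulting quantity is an analogue of the renormalized kinetic energy of \cite{brooks,bk}. What we add is the use of $P_1$ for counting, and the reduction to Lemma \ref{key} which it permits.

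\section{Formulation of the Problem}

\subsection{The counting functional}

Norms without index are $L^2$ norms or operator norms. We define $H$ by its quadratic form, with the convention $\infty\cdot0=0$.

\begin{definition}
Let $\phi\in L^2(\R^3)$ be normalized. We set
$$p_j:=|\phi(x_j)\ra\la\phi(x_j)|\;,\qquad q_j:=1-p_j\;,\qquad \hn:=\Big(\frac1N\sum_{j=1}^Nq_j\Big)^{1/2}\;.$$
With $\E(\Psi):=N^{-1}\la\Psi,H\Psi\ra$ and $\E^{GP}(\phi):=\|\nabla\phi\|^2+\la\phi,(A_t+a|\phi|^2)\phi\ra$ let
$$\alpha(\Psi,\phi):=\la\Psi,\hn\Psi\ra+|\E(\Psi)-\E^{GP}(\phi)|\;.$$
\end{definition}

\subsection{Derivation of the Gross--Pitaevskii equation}

\begin{definition}\label{defpot}
Let $a>0$ and $0<\beta\leq1$. A sequence of measurable radial potentials $V:\R^3\to[0,\infty]$, indexed by $N$, belongs to $\mathcal V_\beta$ if there are $R,\eta_0>0$ such that, for all large $N$, $V$ vanishes for $|x|>RN^{-\beta}$ and
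\begin{align*}
&\|V\|_\infty\leq RN^{-1+3\beta}\;,\quad \big|N\|V\|_1-2a\big|\leq RN^{-\eta_0}&&\text{if }\beta<1\;,\\
&|4\pi N\mathfrak s-a|\leq RN^{-\eta_0}&&\text{if }\beta=1\;.
\end{align*}
Here $\mathfrak s$ is the scattering length belonging to $-\Delta+\frac12V$ (see Section \ref{secscat}).
\end{definition}

\begin{definition}\label{defG}
Let $I=[0,t_0]$ or $I=[0,\infty)$, and let $A_t$ be real with $\sup_{x,t}|\dot A_t(x)|<\infty$. A normalized solution of (\ref{GP}), differentiable in $L^2$, belongs to $\mathcal G$ if there is a $K<\infty$ with
\begin{equation}\label{K}
\|\phi_t\|_{H^2}\leq K\;,\qquad\|A_t\phi_t\|\leq K\;,\qquad A_t\geq-K\qquad\text{for all }t\in I\;.
\end{equation}
\end{definition}

We write $\|u\|_{6,loc}:=\sup_x\|\one_{|\cdot-x|\leq1}u\|_6$.

\begin{theorem}\label{theorem}
Let $0<\beta\leq1$, $V\in\mathcal V_\beta$ and $\phi_t\in\mathcal G$. There are $\eta>0$ and $C<\infty$ such that for all $N\geq2$, all normalized symmetric $\Psi_0$ of finite energy and all $t\in I$
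\begin{equation}\label{main}
\alpha(\Psi_t,\phi_t)\leq e^{C\int_0^t(\|\phi_s\|_\infty+\|\nabla\phi_s\|_{6,loc}+\|\dot A_s\|_\infty)\,ds}\,\big(\alpha(\Psi_0,\phi_0)+CN^{-\eta}\big)\;.
\end{equation}
The constants depend only on $K$, $\beta$, $a$ and the sequence $V$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item This implies Theorem 2.5 of \cite{pickl}, whose exponent carries an additional factor $(\ln N)^{1/3}$. For data of infinite energy that theorem is trivial.
\item The bounds (\ref{K}) make explicit what the constants depend on. In \cite{pickl} they depend on $\|A\|_\infty$ (Section 4.1 there) and on the supremum over time of $\|\phi_t\|_\infty+\|\Delta\phi_t\|$ (Sections 5.3 and 6.4 there). Finiteness of these quantities implies (\ref{K}), which also admits unbounded traps.
\item The trace norm distance between the one particle density matrix of $\Psi$ and $|\phi\ra\la\phi|$ is at most $2\|q_1\Psi\|\leq2\sqrt{\alpha(\Psi,\phi)}$. Thus condensation persists. It does so uniformly in time if $I=[0,\infty)$ and the integral in (\ref{main}) converges.
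\end{enumerate}
\end{remark}

\subsection{Skeleton of the Proof}

After collecting some elementary inequalities in Section \ref{secprel}, we proceed in three steps.
\begin{enumerate}
\item In Section \ref{secmic} we show that $P_1$ behaves with respect to $V$ as $p_1$ does with respect to a soft potential $U/(N-1)$.
\item In Section \ref{secsoft} we bound the rate at which $U$ removes particles from the condensate in terms of $\alpha$ and $\|\nabla_1(1-P_1)\Psi\|^2$. We then bound the latter in terms of $\alpha$.
\item In Section \ref{secproof} we build an approximation of $\hn$ from the $P_j$ and apply Gr\"onwall's lemma.
\end{enumerate}

\section{Preliminaries}\label{secprel}

\begin{notation}
\begin{enumerate}
\item Fix $0<\eta\leq\min\{1/36,\eta_0/2\}$. If $\beta<1$ we also require $5\eta\leq\min\{\beta,1-\beta\}$. Put
$$\delta:=N^{-\eta}\;,\qquad L:=\delta^4\;,\qquad\ell:=N^{-8/9}\;.$$
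The inequality $N^{-1}\leq\delta^{36}$ is used throughout. Until Section \ref{secgron} we assume that $N$ is large. Constants $C$ and $O(\cdot)$ depend only on the data listed in the Theorem.
\item We mostly omit the index $t$ and write $\alpha=\alpha(\Psi,\phi)$ and
$$\kappa:=\|\phi\|_\infty+\|\nabla\phi\|_{6,loc}\;.$$
By (\ref{K}), $\kappa\leq C$. Further, $X:=(x_2,\ldots,x_N)$ and $g_{jk}:=g(x_j-x_k)$.
\item We set $\hm:=(\hn^2+\delta^2)^{1/2}$ and, for normalized symmetric $\Psi$, $M:=\la\Psi,\hm\Psi\ra$. Then, for $\sigma\in\{0,1\}$,
\begin{equation}\label{M}
\delta\leq M\leq\alpha+\delta\;,\qquad\|q_j\hm^{-\sigma/2}\Psi\|^2=\la\Psi,\hn^2\hm^{-\sigma}\Psi\ra\leq M\;.
\end{equation}
\item For $\chi\in L^2(\R^{3N})$, not necessarily symmetric, let
\begin{align*}
\|\chi\|_\Q^2&:=\E(\chi)+(K+1)\|\chi\|^2\;,\\
[\chi]&:=\|\chi\|+\|\nabla_1\chi\|+\|\nabla_2\chi\|+\|V_{12}^{1/2}\chi\|\;.
\end{align*}
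The symmetric functions with $\|\Psi\|_\Q<\infty$ make up the form domain $\Q$, which is independent of $t$. They satisfy $[\Psi]\leq C\|\Psi\|_\Q$ and, if normalized, $\|\Psi\|_\Q^2\leq C+\alpha$.
\end{enumerate}
\end{notation}

We use the following standard facts about the two evolutions. The time dependent part of $H$ is bounded and Lipschitz in $t$. Hence the propagator preserves the operator domain \cite{kato} and, by interpolation, the form domain. For $\Psi_0\in\Q$ the solution is continuous in $\Q$ and continuously differentiable in the dual of $\Q$. The energies are absolutely continuous in $t$, with
\begin{equation}\label{energy}
\frac{d}{dt}\big(\E(\Psi_t)-\E^{GP}(\phi_t)\big)=\la\Psi_t,\dot A_t(x_1)\Psi_t\ra-\la\phi_t,\dot A_t\phi_t\ra\;.
\end{equation}

\begin{lemma}\label{sobolev}
Let $u\in H^1(\R^3)$ and $g\in L^2(\R^3)$.
\begin{enumerate}
\item If $\Omega$ is covered by $N$ balls of radius $2\ell$, then $\|\one_\Omega u\|\leq CN^{-5/9}\|\nabla u\|$.
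\item $\|u\nabla\phi\|+\|\nabla(\overline\phi u)\|\leq C\kappa\|u\|_{H^1}$.
\item $\|g_{12}p_1\|\leq\kappa\|g\|$. For $\Theta=\phi(x_1)\Phi(X)$ and $r=1,2$,
$$\|g_{12}\nabla_r\Theta\|\leq C\kappa\|g\|\,(\|\Phi\|+\|\nabla_2\Phi\|)\;.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\|\one_\Omega u\|\leq|\Omega|^{1/3}\|u\|_6\leq CN^{1/3}\ell\,\|\nabla u\|$.

(b) On each unit cube $\|u\nabla\phi\|_{L^2}\leq\kappa\|u\|_{L^3}\leq C\kappa\|u\|_{H^1}$. Square, sum over the cubes and use the product rule.

(c) For the first claim and for $r=2$, bound $|\phi|$ by $\kappa$ and integrate over $x_1$. For $r=1$, put $x_1=x_2+y$ and apply (b) in $x_2$, with $\phi(\cdot+y)$ in place of $\phi$.
\end{proof}

\begin{lemma}\label{comb}
Let $B$ be a bounded operator acting on $x_1,x_2$ only.
\begin{enumerate}
\item $\|[B,\hn^2]\|\leq4N^{-1}\|B\|$, and $\|[B,\hm^{\pm1/2}]\|\leq CN^{-1}\delta^{-3}\|B\|$.
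\item For normalized symmetric $\Psi$,
$$|\la\Psi,B\Psi\ra-\la\phi\otimes\phi,B\,\phi\otimes\phi\ra|\leq C\|B\|M\;.$$
\item Let $\zeta,\omega_2\in L^2(\R^{3N})$ be scalar or vector valued, with $\zeta$ symmetric in $X$ and $\omega_2$ symmetric in $x_3,\ldots,x_N$. Let $\omega_j$ arise from $\omega_2$ by exchanging $x_2$ and $x_j$. Then
$$|\la\zeta,\omega_2\ra|\leq\|\zeta\|\Big(\frac{\|\omega_2\|^2}{N-1}+|\la\omega_2,\omega_3\ra|\Big)^{1/2}\;.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $w\in C^1([0,1])$, the operator $w(\hn^2)$ differs by at most $2\|w'\|_\infty/N$ from $w(N^{-1}\sum_{j\geq3}q_j)$, which commutes with $B$.

(b) Subtracting a constant, we may assume $p_1p_2Bp_1p_2=0$. Then $B=\Pi B+p_1p_2B\Pi$, where $\Pi:=1-p_1p_2\leq q_1+q_2$ commutes with $\hm$. By (\ref{M}) and (a),
$$|\la\Psi,\Pi B\Psi\ra|\leq\|\Pi\hm^{-1/2}\Psi\|\,\|\hm^{1/2}B\Psi\|\leq\sqrt{2M}\,\|B\|\,(\sqrt M+C\delta^{33})\leq C\|B\|M\;.$$
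The adjoint of the other summand has the same form.

(c) Replace $\omega_2$ by $(N-1)^{-1}\sum_{j\geq2}\omega_j$ and use Cauchy--Schwarz.
\end{proof}

\section{Microscopic Structure}\label{secmic}

\subsection{The scattering state}\label{secscat}

Let $\beta=1$. We recall the variational description of the scattering length \cite[Appendix C]{lssy}. Among the $H^1$ functions on $\{|x|\leq\ell\}$ with boundary value $1$, the functional $\int(|\nabla f|^2+\frac12V|f|^2)$ has a unique minimizer. It is radial, satisfies $0\leq f\leq1$, and equals $(1-\mathfrak s/|x|)/(1-\mathfrak s/\ell)$ for $R/N\leq|x|\leq\ell$. The minimum is $4\pi\mathfrak s/(1-\mathfrak s/\ell)$.

For $\beta<1$ we shall not need correlations. The next definition covers both cases.

\begin{definition}
For $\beta=1$ let $f$ be this minimizer, extended by $1$, and let $\nu$ be the uniform measure on the sphere $|x|=\ell$ with mass $4\pi(N-1)\mathfrak s/(1-\mathfrak s/\ell)$. For $\beta<1$ let $f:=1$ and $\nu:=\frac{N-1}2V\,dx$. In both cases let $b$ be the mass of $\nu$, and set
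$$U:=\frac{3b}{2\pi L^3}\one_{|x|\leq L}\;,\qquad Z:=U_{12}-2a|\phi(x_1)|^2\;.$$
\end{definition}

For a real vector field $G\in L^2(\R^3)$ we write $k^G(y):=\int G(x)\cdot G(x+y)\,dx$.

\begin{lemma}\label{scat}
\begin{enumerate}
\item We have $\|\nabla f\|+\|V^{1/2}f\|\leq CN^{-1/2}$, $\|U\|_1=2b\leq C$, and
$$\|U_{12}p_1\|+\|Zp_1\|\leq C\kappa\delta^{-6}\;,\qquad\big\|U*|\phi|^2-2a|\phi|^2\big\|\leq C\delta^2\;.$$
\item There are real vector fields $E,Y$ such that $\operatorname{div}E=U$ and
\begin{equation}\label{twobody}
(N-1)\int\Big(\nabla f\cdot\nabla u+\frac12Vfu\Big)=\int\Big(\frac12Uu+Y\cdot\nabla u\Big)
\end{equation}
for all $u\in H^1(\R^3)$ with $V^{1/2}u\in L^2$. They satisfy
\begin{align*}
\|E\|^2&\leq C\delta^{-4}\;,&|k^E(y)|&\leq C\min\{\delta^{-4},|y|^{-1}\}\;,\\
\|Y\|^2&\leq CN\delta^4\;,&|k^Y(y)|&\leq C\delta^4|y|^{-2}\;.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
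(a) In both cases $\int(|\nabla f|^2+\frac12Vf^2)=b/(N-1)$ and $|b-a|\leq C\delta^2$. Since $\|U\|\leq CL^{-3/2}$, Lemma \ref{sobolev} (c) gives the operator bounds. Finally $\|U*|\phi|^2-2b|\phi|^2\|\leq2bL\|\nabla|\phi|^2\|\leq CL$.

(b) The left side of (\ref{twobody}) equals $\int u\,d\nu$. For $\beta<1$ this is the definition of $\nu$. For $\beta=1$, use a smooth cutoff to split $u$ into a part supported in $|x|<\ell$ and a part vanishing for $|x|\leq R/N$. The first contributes nothing because $f$ is a minimizer. For the second, Green's formula gives the surface term $\int u\,d\nu$.

By Gauss' law a finite radial measure $\lambda$ is the divergence of
$$G_\lambda(x):=\lambda(\{|y|\leq|x|\})\,\frac{x}{4\pi|x|^3}\;.$$
So $E:=G_U$ and $Y:=\frac12E-G_\nu$ satisfy both identities. We have $|E|\leq C\max\{|x|,L\}^{-2}$ and $|G_\nu|\leq C\max\{|x|,\rho\}^{-2}$, with $\rho=\ell$ for $\beta=1$ and $\rho=N^{-\beta}$ for $\beta<1$. Hence $|k^E|\leq\|E\|^2\leq C/L$ and $\|Y\|^2\leq C/\rho\leq CN\delta^4$. Since $|x|^{-2}*|x|^{-2}=C|x|^{-1}$, both $|k^E(y)|$ and $|k^Y(y)|$ are at most $C/|y|$. The measures $\frac12U$ and $\nu$ have equal mass and are supported in $|x|\leq L$. Thus $Y=0$ for $|x|>L$, so $k^Y=0$ for $|y|>2L$, and $|k^Y(y)|\leq CL|y|^{-2}$.
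\end{proof}

\subsection{Dressing the projectors}

The operator $J$ below adds a particle in the state $\phi$, correlated with the $N-1$ particles already present.

\begin{definition}
Let $F:=\min_{j\geq2}f_{1j}$, and define $J:L^2(\R^{3N-3})\to L^2(\R^{3N})$ by
$$J\Phi:=F\,\phi(x_1)\Phi(X)\;.$$
Put $P_1:=JJ^*=Fp_1F$. Define $P_j$ by exchanging the roles of $x_1$ and $x_j$, and let $P:=N^{-1}\sum_jP_j$.
\end{definition}

Clearly $0\leq P_j\leq1$, and $F$ is symmetric in $X$. The gradients of $F$ and $f_{1j}$ agree almost everywhere on the set $\{F=f_{1j}\}$. Therefore, for $j\geq2$,
\begin{equation}\label{F}
\begin{gathered}
0\leq F\leq f_{1j}\;,\qquad|\nabla_jF|\leq|\nabla f|_{1j}\;,\\
\nabla_1F=-\sum_{k\geq2}\nabla_kF\;,\qquad|\nabla_1F|^2\leq\sum_{k\geq2}|\nabla f|_{1k}^2\;.
\end{gathered}
\end{equation}

\begin{lemma}\label{dress}
\begin{enumerate}
\item $\|(1-F)\chi\|\leq CN^{-1/2}\|\nabla_1\chi\|$ for all $\chi$, and
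$$\|(1-F)p_1\|+\|P_1-p_1\|\leq CN^{-1/2}\;.$$
\item If $\Psi\in\Q$, then $J^*\Psi$ and $P_1\Psi$ have finite energy, and
$$\|J^*\Psi\|+\|\nabla_2J^*\Psi\|+[P_1\Psi]\leq C\|\Psi\|_\Q\;.$$
\item If $\Psi\in\Q$ and $k\geq0$, then $\|P^k\Psi\|_\Q\leq(1+CkN^{-1/2})\|\Psi\|_\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (a) is Lemma \ref{sobolev} (a) in the variable $x_1$. The others follow because $\|\nabla_1p_1\|\leq K$.

For (b) and (c) write $N\|\chi\|_\Q^2=\sum_D\|D\chi\|^2$, where $D$ runs through the operators $\nabla_j$, $(A(x_j)+K+1)^{1/2}$ and $V_{jk}^{1/2}$. For those $D$ which involve $x_1$, (\ref{F}) and Lemmas \ref{sobolev} (c) and \ref{scat} (a) give
$$\|\nabla_1J\|+\|(A(x_1)+K+1)^{1/2}J\|\leq C\;,\qquad\|V_{1j}^{1/2}J\|\leq CN^{-1/2}\;.$$
The other multiplication operators commute with $J$ and $J^*$. The commutators of $\nabla_j$, $j\geq2$, with $J$ and $J^*$ have norm at most $\|(\nabla_jF)p_1\|\leq CN^{-1/2}$. This proves (b).

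It also shows that each $DP_1\Psi$ equals either $0$ or $P_1D\Psi$ up to a remainder, and that the squared norms of the remainders add up to at most $C\|\Psi\|^2$. Hence $\|P_1\Psi\|_\Q\leq\|\Psi\|_\Q+CN^{-1/2}\|\Psi\|$. The same holds for the average $P$, which preserves symmetry. Since $\|P\|\leq1$, iteration gives (c).
\end{proof}

\subsection{Replacing the interaction}

Moving $F$ through the Hamiltonian produces the two terms of the next Lemma. The first comes from the kinetic energy of particle $1$, the second from that of the other particles. Each carries half of the interaction of particle $1$.

\begin{lemma}\label{key}
Let $\Psi\in\Q$ and $\Theta:=p_1F\Psi$. Let $\chi$ be symmetric in $X$ with $[\chi]<\infty$. For $r=1,2$ put
$$T_r:=(N-1)\int\Big((-1)^r\nabla_2F\cdot(\Theta\nabla_r\overline\chi-\overline\chi\nabla_r\Theta)+\frac12V_{12}F\,\overline\chi\Theta\Big)\;.$$
Then
$$\Big|T_r-\frac12\la\chi,U_{12}p_1\Psi\ra\Big|\leq C\kappa\delta^2\,[\chi]\,\|\Psi\|_\Q\;.$$
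\end{lemma}

\begin{proof}
Assume $[\chi]=\|\Psi\|_\Q=1$. We have $\Theta=\phi(x_1)\Phi(X)$, where $\Phi=J^*\Psi$ is symmetric and $\|\Phi\|+\|\nabla_2\Phi\|\leq C$. We first show that
\begin{equation}\label{pair}
T_r=(N-1)\int\Big(\nabla_rf_{12}\cdot\nabla_r(\overline\chi\Theta)+\frac12V_{12}f_{12}\,\overline\chi\Theta\Big)+O(\kappa\delta^2)\;.
\end{equation}
For $\beta<1$ this holds without error, as $F=f=1$. Let $\beta=1$. On both sides the terms containing $\nabla_r\Theta$ are negligible. Indeed, by (\ref{F}) and Lemma \ref{sobolev} (a), (c) they are at most
$$N\,\|\one_{|x_1-x_2|\leq\ell}\,\chi\|\;\big\||\nabla f|_{12}\nabla_r\Theta\big\|\leq C\kappa N^{1-5/9-1/2}=C\kappa N^{-1/18}\leq C\kappa\delta^2\;.$$
For the other terms let $\mathcal B$ be the set of $X$ such that $|x_2-x_j|\leq2\ell$ for some $j\geq3$. The integrands vanish unless $|x_1-x_2|\leq\ell$. If in addition $X\notin\mathcal B$, then $F=f_{12}$ and the integrands agree. By (\ref{F}) the difference of the two sides is thus at most
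\begin{align*}
&CN\big(\|\nabla_r\chi\|+\|V_{12}^{1/2}\chi\|\big)\,\big\|(|\nabla f|+V^{1/2}f)_{12}\one_{\mathcal B}\Theta\big\|\\
&\qquad\leq C\kappa N^{1/2}\|\one_{\mathcal B}\Phi\|\leq C\kappa N^{-1/18}\;,
\end{align*}
where the last step is Lemma \ref{sobolev} (a) in $x_2$. This proves (\ref{pair}).

The integral in (\ref{pair}) does not depend on $r$, because
$$\int g_{12}\,(\nabla_1+\nabla_2)(\overline\chi\Theta)=0\qquad\text{for all }g\in L^2(\R^3)\;.$$
For $g\in C_c^\infty$ this is a partial integration, and by Lemma \ref{sobolev} (c) the expression is continuous in $g\in L^2$. We may therefore take $r=1$ and apply (\ref{twobody}) in $x_1$ for fixed $X$:
$$T_r=\frac12\la\chi,U_{12}\Theta\ra+\big\la\nabla_1(\overline{\phi(x_1)}\chi),Y_{12}\Phi\big\ra+O(\kappa\delta^2)\;.$$
In the first term we replace $\Theta$ by $p_1\Psi$, at the cost $\|U_{12}p_1\|\,\|p_1(1-F)\|\leq C\kappa\delta^{12}$. By Lemmas \ref{sobolev} (b), \ref{comb} (c), \ref{scat} (b) and Hardy's inequality, the second term is at most
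$$C\kappa\Big(\frac{\|Y\|^2\|\Phi\|^2}{N-1}+|\la\Phi,k^Y_{23}\Phi\ra|\Big)^{1/2}\leq C\kappa\delta^2\big(\|\Phi\|+\|\nabla_2\Phi\|\big)\;.$$
\end{proof}

We apply the Lemma to two forms. The first is the share of particle $1$ in the kinetic and interaction energy,
$$\mathfrak e(\chi,\psi):=\la\nabla_1\chi,\nabla_1\psi\ra+\frac{N-1}2\la\chi,V_{12}\psi\ra\;.$$
The second is the Heisenberg derivative $P':=\dot P+\im[H,P]$. It is a well defined form on $\Q$, since $P$ maps $\Q$ into itself and is norm differentiable in $t$.

\begin{corollary}\label{replace}
\begin{enumerate}
\item For $\chi,\Psi$ as in Lemma \ref{key},
$$\mathfrak e(\chi,P_1\Psi)=\la\chi,(-\Delta_1+\tfrac12U_{12})p_1\Psi\ra+O\big(\delta^2[\chi]\,\|\Psi\|_\Q\big)\;.$$
\item For $\chi,\Psi\in\Q$,
$$\la\chi,P'\Psi\ra=\im\la\chi,[Z,p_1]\Psi\ra+O\big(\kappa\delta^2\|\chi\|_\Q\|\Psi\|_\Q\big)\;.$$
\end{enumerate}
\end{corollary}

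\begin{proof}
Note that $P_1\Psi=J\Phi=F\Theta$, with $\Phi=J^*\Psi$. For every $j$ the product rule gives
\begin{equation}\label{product}
\nabla_j\overline\chi\cdot\nabla_j(F\Theta)=\nabla_j(F\overline\chi)\cdot\nabla_j\Theta+\nabla_jF\cdot(\Theta\nabla_j\overline\chi-\overline\chi\nabla_j\Theta)\;.
\end{equation}

(a) Take $j=1$. By (\ref{F}) and symmetry in $X$, we may replace $\nabla_1F$ in the last term by $-(N-1)\nabla_2F$ under the integral. Thus
$$\mathfrak e(\chi,P_1\Psi)=\la F\chi,-\Delta_1p_1F\Psi\ra+T_1\;.$$
As $\|\Delta_1p_1\|\leq C$, Lemma \ref{dress} (a) removes both factors $F$. Now use Lemma \ref{key}.

(b) Let $H_X$ be the Hamiltonian of the particles $2,\ldots,N$. In the following difference all potentials not involving $x_1$ cancel. Summing (\ref{product}) over $j$ we get
$$\la\chi,HJ\Phi\ra-\la J^*\chi,H_X\Phi\ra=\la\chi,F(-\Delta_1+A(x_1))\Theta\ra+T_1+T_2\;.$$
By (\ref{GP}), $\im\dot J\Phi=F(-\Delta_1+A(x_1)+2a|\phi(x_1)|^2)\Theta$. Hence the form $\mathcal R:=(HJ-JH_X-\im\dot J)J^*$ satisfies, by Lemmas \ref{key} and \ref{dress} (a),
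\begin{align*}
\la\chi,\mathcal R\Psi\ra&=T_1+T_2-2a\la\chi,|\phi(x_1)|^2P_1\Psi\ra\\
&=\la\chi,Zp_1\Psi\ra+O\big(\kappa\delta^2\|\chi\|_\Q\|\Psi\|_\Q\big)\;.
\end{align*}
The form $JH_XJ^*$ is Hermitian, so $\im(\mathcal R-\mathcal R^*)=\dot P_1+\im[H,P_1]$. Between symmetric functions this equals $P'$.
\end{proof}

\section{Control of the Soft Interaction}\label{secsoft}

In this section $\Psi\in\Q$ is normalized. For $\beta=1$ the gradient of $q_1\Psi$ is not small, since it contains the correlations. We use instead
$$\xi:=(1-P_1)\Psi\;,\qquad\Lambda:=M+\|\nabla_1\xi\|^2<\infty\;.$$
The function $\xi$ is symmetric in $X$. By Lemma \ref{dress} (a), (\ref{M}) and Lemma \ref{sobolev} (b),
\begin{equation}\label{xi}
\|\xi-q_1\Psi\|\leq C\delta^{18}\;,\qquad\|\nabla_1(\overline{\phi(x_1)}\xi)\|\leq C\kappa\Lambda^{1/2}\;.
\end{equation}

\subsection{Controlling $q_1Zp_1$}

The next estimate is needed with $\sigma=0$ for the energy and with $\sigma=1$ for the dynamics.

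\begin{lemma}\label{soft}
For $\sigma\in\{0,1\}$,
$$|\la\Psi,q_1Zp_1\hm^{-\sigma}\Psi\ra|\leq C\kappa M^{1/4}\Lambda^{3/4}\;.$$
\end{lemma}

\begin{proof}
Let $w:=(U*|\phi|^2)(x_1)$. Since $p_2U_{12}p_2=w-wq_2$,
$$Z=\big(w-2a|\phi(x_1)|^2\big)+(p_2U_{12}-w)q_2+q_2U_{12}p_2+q_2U_{12}q_2\;.$$
We show that each of the first three summands contributes at most $C\kappa M$. This suffices for them, as $M\leq\Lambda$.

\emph{First summand.} By Lemma \ref{scat} (a), $\|(w-2a|\phi(x_1)|^2)p_1\|\leq C\kappa\delta^2$. Since $\|\hm^{-\sigma}\|\leq\delta^{-1}$, the contribution is at most $C\kappa\delta$.

\emph{Second and third summand.} By Lemmas \ref{comb} (a) and \ref{scat} (a) we may move one factor $\hm^{-\sigma/2}$ to the left, with an error below $C\kappa\delta$. This leaves expectation values in the symmetric function $\chi:=\hm^{-\sigma/2}\Psi$, for which $\|\chi\|^2\leq\delta^{-1}$ and $\|q_j\chi\|^2\leq M$. Writing $U=U^{1/2}U^{1/2}$ and using Lemma \ref{sobolev} (c), we find $\|p_2U_{12}p_1\|+\|w\|_\infty\leq C\kappa^2$. Hence
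$$|\la q_1\chi,(p_2U_{12}-w)p_1q_2\chi\ra|\leq C\kappa^2M\;.$$
The third summand gives $\la q_1\chi,\omega_2\ra$, where $\omega_j=q_jU_{1j}p_jp_1\chi$ and $\|\omega_2\|^2\leq C\kappa^2\delta^{-13}$. The operators $p_2U_{12}q_2$ and $q_3U_{13}p_3$ commute, since for fixed $x_1$ they act on different variables. Thus
$$|\la\omega_2,\omega_3\ra|=|\la p_3U_{13}p_1q_3\chi,\,p_2U_{12}p_1q_2\chi\ra|\leq C\kappa^4M\;,$$
and Lemma \ref{comb} (c) yields the bound $C\kappa M$.

\emph{Fourth summand.} Write $p_1\hm^{-\sigma}\Psi=\phi(x_1)\Phi(X)$, with $\Phi$ symmetric and $\|\Phi\|\leq\delta^{-1}$. Replacing $q_1\Psi$ by $\xi$ on the left costs at most $C\kappa\delta^{11}$. As $U=\operatorname{div}E$, partial integration in $x_1$ turns what remains into
$$-\big\la\nabla_1(\overline{\phi(x_1)}\xi),\omega_2\big\ra\;,\qquad\text{where now }\omega_j=q_jE_{1j}q_j\Phi\;.$$
Here $\|\omega_2\|^2\leq C\delta^{-6}$. Commuting as before and integrating over $x_1$, we obtain
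$$|\la\omega_2,\omega_3\ra|=|\la q_2q_3\Phi,k^E_{23}\,q_2q_3\Phi\ra|\leq\|q_1q_2\hm^{-\sigma}\Psi\|\;\|k^E_{12}\,q_1q_2\hm^{-\sigma}\Psi\|\;.$$
In the last step we used Cauchy--Schwarz, dropped $p_1$ and relabelled the variables. Now $q_1q_2\hm^{-\sigma}=Wq_1$, where
$$W:=q_2\Big(\delta^2+\frac1N+\frac1N\sum_{j\geq2}q_j\Big)^{-\sigma/2}$$
acts on $X$ only and so commutes with $\nabla_1$. If $\zeta$ is symmetric in $X$, then $\|W\zeta\|^2\leq2\|\zeta\|^2$, because in $\la\zeta,W^2\zeta\ra$ we may replace the first factor $q_2$ by $(N-1)^{-1}\sum_{j\geq2}q_j$. Hence $\|Wq_1\Psi\|^2\leq2M$. By the two bounds on $k^E$, Hardy's inequality and (\ref{xi}),
$$\|k^E_{12}Wq_1\Psi\|\leq C\|W\nabla_1\xi\|+C\delta^{-4}\|W(q_1\Psi-\xi)\|\leq C\Lambda^{1/2}\;.$$
Lemma \ref{comb} (c) and (\ref{xi}) now bound the remaining term by
$$C\kappa\Lambda^{1/2}\big(\delta^{30}+M^{1/2}\Lambda^{1/2}\big)^{1/2}\leq C\kappa M^{1/4}\Lambda^{3/4}\;.$$
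\end{proof}

\subsection{Controlling $\|\nabla_1\xi\|$}\label{secenergy}

\begin{lemma}\label{kinetic}
$\Lambda\leq C(\alpha+\delta)$.
\end{lemma}

\begin{proof}
Since $V\geq0$ and $\mathfrak e(\Psi,\Psi)=\E(\Psi)-\la\Psi,A(x_1)\Psi\ra$,
$$\|\nabla_1\xi\|^2\leq\mathfrak e(\xi,\xi)=\E(\Psi)-\la\Psi,A(x_1)\Psi\ra-\Re\,\mathfrak e\big((2-P_1)\Psi,P_1\Psi\big)\;.$$
We apply Corollary \ref{replace} (a) with $\chi=(2-P_1)\Psi$, for which $[\chi]\leq C\|\Psi\|_\Q$ by Lemma \ref{dress} (b). In the resulting scalar product we replace $\chi$ by $(2-p_1)\Psi=(p_1+2q_1)\Psi$, at the cost $C\delta^{12}$. Using also $\frac12U_{12}=a|\phi(x_1)|^2+\frac12Z$ and $q_1A(x_1)q_1\geq-Kq_1$, we arrive at
$$\|\nabla_1\xi\|^2\leq\E(\Psi)-\Re\la\Psi,B\Psi\ra-\Re\la\Psi,q_1Zp_1\Psi\ra+C\delta^2(1+\alpha)\;,$$
where
$$B:=p_1A(x_1)+q_1A(x_1)p_1-Kq_1+(2-p_1)\big(-\Delta_1+a|\phi(x_1)|^2\big)p_1+\tfrac12p_1Zp_1\;.$$
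We have $\|B\|\leq C$, by (\ref{K}) and $\|p_1U_{12}p_1\|\leq\kappa^2\|U\|_1$. By Lemma \ref{scat} (a),
$$\la\phi\otimes\phi,B\,\phi\otimes\phi\ra=\E^{GP}(\phi)+\tfrac12\la\phi,(U*|\phi|^2-2a|\phi|^2)\phi\ra=\E^{GP}(\phi)+O(\delta^2)\;.$$
Lemma \ref{comb} (b), Lemma \ref{soft} and (\ref{M}) therefore give
$$\Lambda\leq C(\alpha+\delta)+CM^{1/4}\Lambda^{3/4}\;.$$
By Young's inequality the last term is at most $\frac12\Lambda+CM$.
\end{proof}

\section{Proof of the Theorem}\label{secproof}

\subsection{Adjustment of the functional}

Let $\overline p:=N^{-1}\sum_jp_j=1-\hn^2$ and $\mu(s):=\sqrt{1+\delta^2-s}$, so that $\hm=\mu(\overline p)$. The adjustment consists in replacing $\overline p$ by $P$.

\begin{definition}
$\Gamma(\Psi,\phi):=\la\Psi,\mu(P)\Psi\ra$.
\end{definition}

\begin{lemma}\label{gamma}
In the setting of the Theorem,
\begin{enumerate}
\item $|\Gamma(\Psi_t,\phi_t)-\la\Psi_t,\hn\Psi_t\ra|\leq C\delta$,
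\item $|\frac{d}{dt}\Gamma(\Psi_t,\phi_t)|\leq C\kappa(\alpha+\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The binomial series $\mu(s)=\mu(0)-\sum_{k\geq1}c_ks^k$ has $c_k>0$ and converges for $|s|<1+\delta^2$. Differentiating it at $s=1$ shows
\begin{equation}\label{ck}
\sum_kk^rc_k\leq C\delta^{1-2r}\qquad(r=1,2,3)\;.
\end{equation}

(a) Both $P$ and $\overline p$ are contractions, so Lemma \ref{dress} (a) gives $\|P^k-\overline p^{\,k}\|\leq CkN^{-1/2}$. Hence $\|\mu(P)-\hm\|\leq C\delta^{17}$. Moreover $\|\hm-\hn\|\leq\delta$.

(b) By (\ref{ck}) and Lemma \ref{dress} (c), the series for $\mu(P)$ converges in the bounded operators on $\Q$. As an operator on $L^2$ it can be differentiated in $t$ term by term. Since $\Psi_t$ is continuous in $\Q$ and differentiable in its dual, $\Gamma$ is differentiable, and Leibniz' rule gives
$$\dot\Gamma=-\sum_kc_k\sum_{j+l=k-1}\la P^j\Psi,P'P^l\Psi\ra\;.$$
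We insert Corollary \ref{replace} (b). By Lemma \ref{dress} (c) and (\ref{ck}) the errors add up to at most
$$C\kappa\delta^2\|\Psi\|_\Q^2\sum_kc_k\,k\,(1+k^2/N)\leq C\kappa\delta(1+\alpha)\;.$$
With $S:=q_1Zp_1$ we have $[Z,p_1]=S-S^*$, so the main term is
$$2\Im\sum_kc_k\sum_{j+l=k-1}\la\Psi,P^jSP^l\Psi\ra\;.$$
Replacing $P$ by $\overline p$ and using Lemma \ref{comb} (a), we find
$$\|P^jSP^l-S\,\overline p^{\,k-1}\|\leq CkN^{-1/2}\|S\|\leq Ck\kappa\delta^{12}\;.$$
By (\ref{ck}) these errors add up to at most $C\kappa\delta^9$. Finally $2\sum_kkc_k\overline p^{\,k-1}=-2\mu'(\overline p)=\hm^{-1}$. Altogether
$$\dot\Gamma=\Im\la\Psi,q_1Zp_1\hm^{-1}\Psi\ra+O\big(\kappa(\alpha+\delta)\big)\;,$$
and Lemmas \ref{soft} and \ref{kinetic} give (b).
\end{proof}

\subsection{The Gr\"onwall estimate}\label{secgron}

Write $\alpha_t=\alpha(\Psi_t,\phi_t)$, which is continuous in $t$. By Lemma \ref{comb} (b) and (\ref{M}), the right side of (\ref{energy}) is at most $C\|\dot A_t\|_\infty(\alpha_t+\delta)$ in absolute value. Together with Lemma \ref{gamma} this yields
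$$\alpha_t+\delta\leq\alpha_0+C\delta+C\int_0^t\big(\kappa_s+\|\dot A_s\|_\infty\big)(\alpha_s+\delta)\,ds\;.$$
Gr\"onwall's lemma gives (\ref{main}) for all large $N$.

For the finitely many remaining $N$, (\ref{energy}) and $\hn\leq1$ imply
$$\alpha_t\leq\alpha_0+1+2\int_0^t\|\dot A_s\|_\infty\,ds\leq(\alpha_0+1)\,e^{2\int_0^t\|\dot A_s\|_\infty ds}\;.$$
This is (\ref{main}) after enlarging $C$, and the Theorem is proved.\hfill$\Box$

\end{document}
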